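# An elementary proof that Fatou components of algebraically stable maps of $\mathbb P^2$ are Stein

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maegawa proved that every Fatou component of a dominant algebraically stable rational self-map of $\mathbb P^2$ of degree at least 2 is Stein. His proof uses Green currents and Ivashkovich's theory of convergence of meromorphic maps. We give a short proof that uses neither. We obtain pseudoconvexity by counting zeros of functions of one variable, and the classical solution of the Levi problem then gives the theorem. The same argument shows that the ordinary, strong and weak Fatou sets coincide.

## 1. Introduction

Let $f$ be a dominant rational self-map of $\mathbb P^2$ of degree $d\ge2$. It is induced by a map $F:\mathbb C^3\to\mathbb C^3$ whose components are homogeneous polynomials of degree $d$ with no common factor. We assume that $f$ is *algebraically stable*: $\deg f^n=d^n$ for all $n$. Equivalently, the components of each iterate $F^n$ have no common factor. The indeterminacy sets therefore satisfy
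$$
I(f^n)=\{[x]\in\mathbb P^2:F^n(x)=0\},\qquad\text{and each of these sets is finite.}\tag{1}
$$
The *Fatou set* $\mathcal F$ is the largest open set on which all the iterates $f^n$ are holomorphic and form a locally equicontinuous family.

**Theorem 1** (Maegawa [M2]). *Every connected component of $\mathcal F$ is Stein.*

Maegawa deduces this from a comparison of $\mathcal F$ with the strong and weak Fatou sets $\mathcal F_s$ and $\mathcal F_w$, whose definitions we recall in Section 5.

**Theorem 2** (Maegawa [M2]). $\mathcal F=\mathcal F_s=\mathcal F_w$.

### Previous work

For holomorphic $f$, Theorem 1 is due to Fornæss and Sibony [FS] and Ueda [U]. For rational maps it was proved in [FS] and [M1] under hypotheses that keep orbits away from $I(f)$. A related result for automorphisms of $\mathbb C^2$ whose inverse has an escaping orbit appears in [ABFP].

The only proof of the full theorem that I know is that of [M2]. Besides the solution of the Levi problem, it uses the following results.

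1. Ivashkovich's Rouché principle for meromorphic maps, and his theorem that $\mathcal F_w$ is pseudoconvex [I].
2. Ivashkovich's structure theorem: if $\mathcal F_s\ne\mathcal F_w$, then $\mathcal F_w$ contains the complement of a rational curve ([I]; see also [IN]).
3. The existence of the Green current of $f$, its vanishing on $\mathcal F$, and the positivity of its Lelong numbers at indeterminacy points [FS, S].
4. Sibony's theorem that the Green current gives no mass to curves [S].

### What is new

We prove Theorems 1 and 2 in full without any of 1–4. The analytic tools are Weierstrass preparation and the theorems of Montel and Hurwitz. About $f$ we use only (1) and the homogeneity of $F$.

The difficulty is that domains of normality of maps to $\mathbb P^2$ need not be pseudoconvex. For example, $[z:w:1/j]$ converges locally uniformly on $\mathbb C^2\setminus\{0\}$, but not near $0$. The lifts $(z,w,1/j)$ converge everywhere, but their limit has a zero.

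The new step is a direct argument that this cannot happen for iterates. Suppose a limit $\Phi$ of rescaled lifts of iterates has such a zero. Then $F^m\circ\Phi$ is another nonzero limit of rescaled lifts, with a zero of order at least $d^m$. As $m\to\infty$, this contradicts Hurwitz's theorem.

Convergence of rescaled lifts is Fujimoto's notion of meromorphic convergence [Fm]. Lemma 3 below is an elementary substitute for the propagation of convergence studied in [I, IN]. The growth of vanishing orders under $F$ is the familiar reason for the positive Lelong numbers in item 3; here we apply it to limits of iterates.

Sections 2–4 prove Theorem 1, and Section 5 proves Theorem 2. Section 6 shows by an example that Theorem 1 fails in higher dimensions.

### The Levi problem

Let $\mathbb D$ be the unit disc. A *Hartogs figure* is a set
$$
H=\{(z,w)\in\mathbb D^2:\ |z|<r\ \text{ or }\ |w|>s\},\qquad 0<r,s<1 .
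$$
As in [M2], we pass from pseudoconvex to Stein by the following classical theorem.

**Levi theorem** (Oka; for projective space, Fujita [Ft] and Takeuchi [T]). *Let $U\ne\mathbb P^2$ be a domain in $\mathbb P^2$. Suppose that $h(H)\subset U$ implies $h(\mathbb D^2)\subset U$, for every Hartogs figure $H$ and every injective holomorphic map $h$ from $\mathbb D^2$ into an affine chart. Then $U$ is Stein.*

The hypothesis says that $U$ meets every affine chart in a pseudoconvex open set.

## 2. Making lifts converge

A *unit* is a holomorphic function without zeros. Zeros of functions of one variable are counted with multiplicity. If $Q$ is a holomorphic map to $\mathbb C^3$, then $[Q]$ denotes the induced map to $\mathbb P^2$, defined where $Q\ne0$.

Let $Q_j:\mathbb D^2\to\mathbb C^3$ be holomorphic. We say that $[Q_j]$ *converges on* an open set $\Omega\subset\mathbb D^2$ if, on each compact subset of $\Omega$, the maps $[Q_j]$ are everywhere defined for large $j$ and converge uniformly.

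We say that $\Omega$ *surrounds* $p=(z_0,w_0)\in\mathbb D^2$ if there is a disc $D$, with $w_0\in D\Subset\mathbb D$, such that $\Omega$ contains

- the circle $\{z_0\}\times\partial D$, and
- closed discs $\{a\}\times\overline D$ with $a$ arbitrarily close to $z_0$.

**Lemma 3.** *Suppose that $[Q_j]$ converges on an open set surrounding $p$. Then there are a bidisc $B\ni p$ and units $u_j$ on $B$ such that a subsequence of $u_jQ_j$ converges locally uniformly to a map $\Phi:B\to\mathbb C^3$ with the following property: either $\Phi$ has no zeros, or $[\Phi]$ takes infinitely many values. In particular $\Phi\not\equiv0$.*

*Proof.* Let $\Omega$ and $D$ be as above, and let $g=\lim[Q_j]$ on $\Omega$. The lines meeting the real curve $g(\{z_0\}\times\partial D)$ depend on three real parameters, so they form a null set in the dual plane. Choose a linear form $\ell$ such that the line $L=\{\ell=0\}$ misses this curve.

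Choose a small disc $V\ni z_0$ such that $\overline V\times\partial D$ lies in $\Omega$ and its image under $g$ misses $L$. Put $B=V\times D$. There is a constant $C$ such that, for large $j$,
$$
0<\|Q_j\|\le C\,|\ell(Q_j)|\quad\text{on }V\times\partial D.\tag{2}
$$
By the argument principle, the number of zeros of $\ell(Q_j(z,\cdot))$ in $D$ does not depend on $z\in V$. To compute it, choose $a\in V$ with $\{a\}\times\overline D\subset\Omega$. By Hurwitz's theorem, for large $j$ it equals the number $N$ of intersections of $g(a,\cdot)|_D$ with $L$, counted with multiplicity.

Let $W_j(z,w)$ be the monic polynomial of degree $N$ in $w$ whose roots are the zeros of $\ell(Q_j(z,\cdot))$ in $D$. By Weierstrass preparation, $W_j$ is holomorphic and
$$
u_j=W_j/\ell(Q_j)
$$
is a unit on a neighbourhood of $V\times\overline D$. Since $|W_j|\le2^N$ on $V\times\overline D$, inequality (2) and the maximum principle give $\|u_jQ_j\|\le2^NC$ on $B$. By Montel's theorem, a subsequence of $u_jQ_j$ converges to a holomorphic map $\Phi$. Then $\ell(\Phi)=\lim W_j$ is a monic polynomial of degree $N$ in $w$.

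If $N=0$, then $\ell(\Phi)\equiv1$, so $\Phi$ has no zeros. If $N>0$, then $g(a,\cdot)$ is nonconstant, because it meets $L$ in $D$ but not on $\partial D$. It agrees with $[\Phi(a,\cdot)]$ away from the finitely many zeros of $\ell(\Phi(a,\cdot))$. Hence $[\Phi]$ takes infinitely many values. ∎

## 3. For iterates, the limit does not vanish

Let $h$ be an injective holomorphic map from $\mathbb D^2$ into an affine chart. It is a biholomorphism onto an open set. Choose homogeneous coordinates in which $h=[1:h_1:h_2]$, and put
$$
P_n=F^n(1,h_1,h_2):\mathbb D^2\to\mathbb C^3 .
$$
Then $[P_n]=f^n\circ h$. By (1), the zero set of $P_n$ is $h^{-1}(I(f^n))$.

**Proposition 4.** *Let $p\in\mathbb D^2$. Suppose that every sequence $(n_j)$ of positive integers has a subsequence along which $[P_{n_j}]$ converges on some open set surrounding $p$. Then $h(p)\in\mathcal F$.*

*Proof.* Suppose that $h(p)\notin\mathcal F$. Then there is no ball about $p$ on which the maps $[P_n]$ are all defined and have uniformly bounded derivatives. So there are points $p_j\to p$ and integers $n_j$ such that, for each $j$, either $P_{n_j}(p_j)=0$ or the derivative of $[P_{n_j}]$ at $p_j$ has norm greater than $j$.

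By the hypothesis and Lemma 3, after passing to a subsequence we have
$$
u_jP_{n_j}\to\Phi\quad\text{on a bidisc }B\ni p,
$$
with $u_j$ and $\Phi$ as in the lemma. If $\Phi(p)\neq0$, the maps $[P_{n_j}]$ would be defined near $p$ for large $j$, and would converge uniformly there together with their derivatives. This contradicts the choice of $p_j$. Hence $\Phi(p)=0$.

By Lemma 3, $[\Phi]$ takes infinitely many values. Since $I(f^m)$ is finite,
$$
\Phi_m:=F^m\circ\Phi\not\equiv0\qquad\text{for every }m\ge1.\tag{3}
$$
Since $F^m$ is homogeneous of degree $d^m$, the map $\Phi_m$ vanishes at $p$ to order at least $d^m$, and
$$
u_j^{d^m}P_{n_j+m}=F^m(u_jP_{n_j})\longrightarrow\Phi_m\qquad(j\to\infty).\tag{4}
$$

We now count zeros on generic lines through $p$. By (3) and Baire's theorem, there is a dense sequence of pairs $(\lambda_i,q_i)\in(\mathbb C^3)^*\times B$, each consisting of a linear form and a point, such that $\lambda_i(\Phi_m(q_i))\ne0$ for all $i$ and $m$. For a holomorphic map $Q$ from a bidisc containing $p$ and $q_i$ to $\mathbb C^3$, put
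$$
Q^{(i)}(t)=\lambda_i\bigl(Q(p+t(q_i-p))\bigr).
$$
This function is defined on a convex domain in $\mathbb C$ containing $0$ and $1$.

The function $\Phi_m^{(i)}$ is nonzero at $1$ and has a zero of order at least $d^m$ at $0$. By (4) and Hurwitz's theorem, for each $m$ we can choose $k_m=n_j+m$, with $j$ so large that
$$
P_{k_m}^{(i)}\text{ has at least }d^m\text{ zeros in }\{|t|<1/m\}\quad\text{for all }i\le m.\tag{5}
$$

Apply the hypothesis and Lemma 3 again, this time to $(k_m)$. Along a subsequence, $v_mP_{k_m}\to\Psi\not\equiv0$ on a bidisc $B'\ni p$, where the $v_m$ are units. By density, there is an $i$ with $q_i\in B'$ and $\lambda_i(\Psi(q_i))\ne0$. Thus $\Psi^{(i)}\not\equiv0$. By Hurwitz's theorem, the number of zeros of $P_{k_m}^{(i)}$ in a fixed small disc about $0$ stays bounded along the subsequence. This contradicts (5), because $d\ge2$. ∎

## 4. Proof of Theorem 1

Let $U$ be a component of $\mathcal F$. We check the hypotheses of the Levi theorem.

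First, $U\ne\mathbb P^2$. Otherwise equicontinuity and Cauchy's estimates would bound the derivatives of all the $f^n$ uniformly. But $f^n$ multiplies the area of a line, counted with multiplicity, by $d^n$.

Now let $H$ and $h$ be as in the Levi theorem, with $h(H)\subset U$. Put $\Omega=h^{-1}(\mathcal F)$. By the Arzelà–Ascoli theorem, every sequence $[P_{n_j}]$ has a subsequence converging on $\Omega$. Fix $\rho\in(s,1)$, let $D=\{|w|<\rho\}$, and set
$$
S=\{z\in\mathbb D:\ \{z\}\times\overline D\subset\Omega\}.
$$
This set is open and contains $0$.

Let $z_0\in\mathbb D$ lie in the closure of $S$. Since $\{z_0\}\times\partial D\subset H\subset\Omega$, the set $\Omega$ surrounds every point of $\{z_0\}\times D$. By Proposition 4 these points lie in $\Omega$, so $z_0\in S$. Thus $S$ is also closed in $\mathbb D$, and $S=\mathbb D$.

Letting $\rho\to1$ gives $h(\mathbb D^2)\subset\mathcal F$. By connectedness, $h(\mathbb D^2)\subset U$. Hence $U$ is Stein. ∎

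## 5. Proof of Theorem 2

We recall the definitions from [I, M2]. A sequence of meromorphic maps from an open set $X\subset\mathbb P^2$ to $\mathbb P^2$ converges *strongly* to a meromorphic map $g$ if, over every compact subset of $X$, its graphs converge to the graph of $g$ in the Hausdorff metric. It converges *weakly* to $g$ if it converges strongly outside an analytic set of codimension at least 2, that is, outside a closed discrete subset of $X$.

The sets $\mathcal F_s$ and $\mathcal F_w$ are the largest open sets on which every subsequence of $(f^n)$ has a further subsequence converging strongly or weakly, respectively. The Arzelà–Ascoli theorem gives $\mathcal F\subset\mathcal F_s\subset\mathcal F_w$.

Let $x\in\mathcal F_w$. Choose $h$ as in Section 3, with $h(0)=x$ and $h(\mathbb D^2)\subset\mathcal F_w$. We claim that every sequence $[P_{n_j}]$ has a subsequence converging, in the sense of Section 2, outside a closed discrete set.

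If $(n_j)$ has a constant subsequence, this follows from (1). Otherwise, along a subsequence, $f^{n_j}$ converges strongly to some $g$ outside a closed discrete set $A$. Enlarge $A$ to contain the indeterminacy points of $g$. On a small closed ball about any point outside $A$, the map $g$ takes values in a bounded open subset of an affine chart. So does $f^{n_j}$ for large $j$, and by Riemann's extension theorem $f^{n_j}$ is then holomorphic inside the ball. Hausdorff convergence of graphs to the graph of a continuous map implies uniform convergence. This proves the claim.

The complement of a closed discrete subset of $\mathbb D^2$ contains a punctured neighbourhood of $0$, so it surrounds $0$. Proposition 4 gives $x\in\mathcal F$. ∎

## 6. Dimension two is necessary

The finiteness in (1), which gave (3), is special to dimension two. Theorem 1 is in fact false on $\mathbb P^k$ for every $k\ge3$. Consider
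$$
f(z,w)=(2z,w^2),\qquad (z,w)\in\mathbb C^{k-1}\times\mathbb C\subset\mathbb P^k .
$$
This map is dominant of degree 2. It is algebraically stable, since $f^n=[1:2^nz:w^{2^n}]$ has degree $2^n$. On $\mathbb C^{k-1}\times\mathbb D$ we have, locally uniformly,
$$
2^{-n}(1,\,2^nz,\,w^{2^n})\longrightarrow\Phi=(0,z,0).
$$
Hence $(\mathbb C^{k-1}\setminus\{0\})\times\mathbb D$ lies in a Fatou component $U$. The origin is not in $U$, since it is fixed while points arbitrarily close to it tend to infinity.

By Hartogs' extension theorem and the maximum principle, the holomorphic hull in $U$ of the sphere $\{\|z\|=1,\ w=0\}$ contains the punctured ball $\{0<\|z\|\le1,\ w=0\}$. The hull is therefore not compact, and $U$ is not Stein.

Here $F(x_0,z,w)=(x_0^2,\,2x_0z,\,w^2)$, so $F\circ\Phi\equiv0$ although $[\Phi]$ is nonconstant. The step that fails is exactly (3).

## References

[ABFP] L. Arosio, A. M. Benini, J. E. Fornæss and H. Peters, *Dynamics of transcendental Hénon maps-II*, arXiv:1905.11557.

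[FS] J. E. Fornæss and N. Sibony, *Complex dynamics in higher dimension II*, in: Modern Methods in Complex Analysis, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995, 135–182.

[Fm] H. Fujimoto, *On families of meromorphic maps into the complex projective space*, Nagoya Math. J. 54 (1974), 21–51.

[Ft] R. Fujita, *Domaines sans point critique intérieur sur l'espace projectif complexe*, J. Math. Soc. Japan 15 (1963), 443–473.

[I] S. Ivashkovich, *On convergency properties of meromorphic functions and mappings*, arXiv:math/9804007.

[IN] S. Ivashkovich and F. Neji, *Weak normality of families of meromorphic mappings and bubbling in higher dimensions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 841–880.

[M1] K. Maegawa, *Fatou sets for rational maps of $\mathbb P^k$*, Michigan Math. J. 52 (2004).

[M2] K. Maegawa, *Steinness of the Fatou set for a rational map of the complex projective plane*, arXiv:math/0604060.

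[S] N. Sibony, *Dynamique des applications rationnelles de $\mathbb P^k$*, in: Dynamique et géométrie complexes, Panor. Synthèses 8, Soc. Math. France, 1999, 97–185.

[T] A. Takeuchi, *Domaines pseudoconvexes infinis et la métrique riemannienne dans un espace projectif*, J. Math. Soc. Japan 16 (1964), 159–181.

[U] T. Ueda, *Fatou sets in complex dynamics on projective spaces*, J. Math. Soc. Japan 46 (1994), 545–555.
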